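\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\RR{\mathbb{R}}
\def\EE{\mathbb{E}}
\def\eps{\varepsilon}
\def\pa{\partial}
\def\cR{\mathcal{R}}
\def\cD{\mathcal{D}}
\def\cA{\mathcal{A}}
\def\la{\langle}
\def\ra{\rangle}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\begin{center}
\Large\bf Chemotaxis with an arbitrary set of velocities:\\
hydrodynamic limit and self-propelled aggregates
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We study the hydrodynamic limit of the one-dimensional run and tumble model of chemotaxis, for any bounded set of velocities and any smooth positive turning kernel. The density converges, beyond blow-up, to the unique solution of a nonlocal conservation law, as long as all Dirac masses stay below an explicit threshold. This threshold is infinite for the two-velocity model of James and Vauchelet. In general the speed of an aggregate is selected by the kinetic equation, and is not given by the chain rule. Some restriction on the mass is necessary: for a suitable finite set of velocities, a heavy aggregate can propel itself in either direction, so that the initial density does not determine the limit.
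\end{abstract}

\section{Introduction}

Bacteria such as {\it E.~coli} move by straight runs separated by tumbles, whose frequency depends on a chemical that they produce. In one space dimension and in the hyperbolic scaling, the Othmer--Dunbar--Alt model \cite{ODA} for this motion reads
\begin{equation}\label{kin}
\pa_tf_\eps+v\,\pa_xf_\eps=\frac1\eps\,Q(\pa_xS_\eps)f_\eps,\qquad
-\pa_{xx}S_\eps+S_\eps=\rho_\eps .
\end{equation}
Here $f_\eps(t,x,v)$ is the distribution of cells, $\rho_\eps$ their density, $S_\eps$ the concentration of the chemical and $Q$ the turning operator. When $\eps\to0$ one formally obtains the aggregation equation
\begin{equation}\label{agg}
\pa_t\rho+\pa_x\big(a(\pa_xS)\rho\big)=0,\qquad -\pa_{xx}S+S=\rho .
\end{equation}
Its solutions develop Dirac masses, called aggregates, on which the product $a(\pa_xS)\rho$ is undefined.

Dolak and Schmeiser \cite{DS} justified the limit for a given smooth $S$. James and Vauchelet \cite[Theorems 3.9 and 3.10]{JV} treated the coupled system for all times, using the duality solutions of \cite{BJ}. They consider two velocities $\pm c$ and a turning rate which is a constant plus an odd function. They later covered BGK operators with a constant relaxation rate \cite[Theorem 3.1]{JV2}. A rate of convergence for a related relaxation system is proved in \cite{FLTV}. In all these models the kinetic flux equals $a(\pa_xS_\eps)\rho_\eps$ up to $O(\eps)$ in the sense of distributions. The product is then given by Vol'pert's chain rule, and entropy inequalities yield uniqueness.

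This structure is lost for the run and tumble operator with more velocities, and in particular for plane waves of the model in higher dimensions. The aim of this paper is to decide whether a hydrodynamic limit still exists. We prove that it does, for every velocity set and every initial mass, until an aggregate of mass at least $m_*$ is formed. The result is therefore global for small masses, for weak responses, and for the model of \cite{JV}, where $m_*=\infty$. No monotonicity of $a$ is required. We then show that the statement without any restriction on the mass is false, even for turning rates of the form considered in \cite{JV}.

The positive result rests on a stability estimate which is uniform in $\eps$. Its mechanism is that of the area functional of Bianchini and Bressan \cite{BB}, adapted by Bianchini to relaxation and BGK approximations of hyperbolic systems \cite{B1,B2}. We use a probabilistic form of it, on the adjoint equation, which is valid for any velocity set. The identification of the limit from its Riemann problems follows Bressan \cite{Br}. That small scales select a nonconservative product is a familiar phenomenon, see \cite{DLM}. Concerning the negative result, Calvez \cite{C} found numerically several wave speeds in a kinetic model where a nutrient drives the wave. Here there is no nutrient, and the motion breaks the symmetry of the equations.

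The model is described in Section \ref{model} and the results are stated in Section \ref{results}. Section \ref{estimates} contains the uniform estimates. They are applied to a single aggregate in Section \ref{aggregates}, and to general data in Section \ref{conv}. Self-propelled aggregates are constructed in Section \ref{self}.

\section{Modelling}\label{model}

\subsection{Kinetic model}

Let $\nu$ be a probability measure with support $V\subset[-c,c]$, which is not a Dirac mass. We write $\la g\ra=\int g\,d\nu$, $\rho=\la f\ra$ and $J=\la vf\ra$. The rate of turning from $v$ to $v'$ in a gradient $p$ is a positive function $T(p,v,v')$ of class $C^2$ on $\RR\times[-c,c]^2$. The turning operator and its adjoint are
\begin{align*}
Q(p)f(v)&=\int\big(T(p,v',v)f(v')-T(p,v,v')f(v)\big)\,\nu(dv'),\\
L(p)\psi(v)&=\int T(p,v,v')\big(\psi(v')-\psi(v)\big)\,\nu(dv').
\end{align*}
The main example is $T=\Phi(vp)$ with $\Phi$ nonincreasing. In \cite{JV}, $V=\{-c,c\}$ with equal weights and, up to a constant factor,
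\begin{equation}\label{Phi}
\Phi=1+\phi,\quad \phi\in C^\infty \text{ odd and nonincreasing},\quad
\phi=-\lambda\in(-1,0)\text{ near }+\infty .
\end{equation}
Solutions in dimension $d$ with rate $\Phi(v\cdot\nabla S)$ which depend only on $x_1$ reduce to \eqref{kin}, with $\nu$ the law of $v_1$.

We fix $M>0$. Until the end of Section \ref{conv}, all densities are nonnegative with mass at most $M$, and constants $C$ may depend on $\nu,c,T,M$ but not on $\eps$. We choose $T_0,T_1,T_2$ such that
$$
0<T_0\le T\le T_1,\qquad |\pa_vT|\le T_2\qquad\text{for }|p|\le 2M .
$$

We have $S=K*\rho$ with $K=\frac12e^{-|x|}$. Hence $\pa_xS=w-u$, where $u=\int_{-\infty}^x\rho$ and $w=\widetilde K*\rho$, with $\widetilde K=\int_{-\infty}^xK$. The part $w$ is regular: $0\le w\le M$, $|\pa_xw|\le M$ and $|\pa_tw|\le cM$. We shall therefore also consider
\begin{equation}\label{kinw}
\pa_tf+v\,\pa_xf=\frac1\eps\,Q(p)f,\qquad p=w-u,
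\end{equation}
where $w$ is a \emph{given} continuous function, with $|w|\le M$ and $\pa_xw$ bounded and continuous.

The right-hand sides of \eqref{kin} and \eqref{kinw} are $C^1$ functions of $f\in L^1(dx\,d\nu)$, Lipschitz on bounded sets. Both problems thus have a unique global mild solution, with conserved mass, which is a $C^1$ function of the data. Continuity and compactness of the support are propagated. The change of variables
\begin{equation}\label{scaling}
f\longmapsto h\,f(ht,x_0+hx,v)
\end{equation}
preserves the mass, and replaces $(\eps,w)$ by $(\eps/h,\,w(ht,x_0+hx))$ in \eqref{kinw}.

Once $p$ is known, a \emph{cell} is the Markov process $z_t=(x_t,v_t)$ with generator $v\pa_x+\eps^{-1}L(p(t,x))$. The solution $f(t)$ is the image of $f(0)$ by this process.

\subsection{Formal hydrodynamic limit}

Since $T\ge T_0$, the semigroup $e^{tL(p)}$ contracts the oscillation in $v$ by the factor $e^{-T_0t}$. The same is true when $p$ depends on time. Hence $e^{tL(p)}v$ tends to a constant, which is the velocity $a(p)$ in \eqref{agg}. For $T=\Phi(vp)$ it equals $\la v/\Phi(vp)\ra/\la1/\Phi(vp)\ra$.

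The corrector $\chi_p=\int_0^\infty(e^{tL(p)}v-a(p))\,dt$ is bounded and solves $v+L(p)\chi_p=a(p)$. Consequently
\begin{equation}\label{corr}
|v+L(p)\chi_{p_0}-a(p_0)|\le C|p-p_0| .
\end{equation}
Formally, $J-a(p)\rho=-\eps\la\chi_p(\pa_t+v\pa_x)f\ra$. Integrating by parts produces a term of size $\eps\rho^2$, whose integral across an aggregate of width $\eps$ is of order one. So $a$ alone need not determine the motion of aggregates.

\section{Solutions of the limit problem}\label{results}

\subsection{Notations}

For finite measures on $\RR$ we set
$$
\|\mu\|=\sup\Big\{\int\psi\,d\mu:\ \psi\in C^1,\ |\psi|\le1,\ |\psi'|\le1\Big\},\qquad
\omega_\ell(\mu)=\sup_x\mu([x,x+\ell]).
$$
On nonnegative measures, $\|\cdot\|$ metrizes the narrow convergence, which is the one we always use. The function $\omega_\ell$ is convex and upper semicontinuous, and $\omega_\ell(\mu)$ decreases to the mass of the largest atom of $\mu$ as $\ell\to0$. Since cells move with speed at most $c$, kinetic solutions propagate tightness and satisfy
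\begin{equation}\label{speed}
\|\rho(t)-\rho(s)\|\le cM|t-s|,\qquad \omega_\ell(\rho(t))\le\omega_{\ell+2ct}(\rho(0)).
\end{equation}

We denote by $[\psi]$ the Lipschitz constant of $\psi$ with respect to $v\in V$, and define
$$
\theta=\sup\big\{[\pa_pL(p)\psi]:\ |p|\le2M,\ [\psi]\le1\big\},\qquad
m_*=\frac1{2C_0C_1\theta}\in(0,\infty].
$$
Here $C_1=(1+2cT_2/T_0)/T_0$, and $C_0$, given in \eqref{C0}, depends only on $\nu,c,T_0,T_1$. Finally, $\cD$ is the set of nonnegative measures of mass at most $M$ whose atoms all have mass less than $m_*$. It is the increasing union of the relatively open sets $\{\omega_\ell<m_*\}$.

\begin{remark}\label{cases}\rm
For the model of \cite{JV}, $L(p)\psi(c)-L(p)\psi(-c)$ does not depend on $p$, so that $\theta=0$ and $m_*=\infty$. The same holds for BGK kernels $T=E(p,v')$ with $\la E\ra=1$, because $\pa_pL(p)\psi$ is then constant in $v$. For any kernel, $M<m_*$ when $M$ is small. For $T=1+\lambda\phi(vp)$, with $\phi$ and $M$ fixed and $\lambda$ small, we have $m_*\ge1/(C\lambda)$.
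\end{remark}

\subsection{The limit equation}

We first describe the evolution of one aggregate, with gradients $p_l$ on its left and $p_r$ on its right.

\begin{proposition}\label{riemann}
Let $-M/2\le p_r<p_l\le M/2$ with $m=p_l-p_r<m_*$. There is a probability measure $\cR=\cR(p_l,p_r)$ on $[-c,c]$ with the following property. If $f_\eps$ solves \eqref{kinw} with $w\equiv p_l$, and $\rho_\eps(0)\to m\delta_0$, then $\rho_\eps(t)$ converges, uniformly for $t\in[0,1]$, to the image of $m\cR$ by $s\mapsto ts$.

If $a$ is nondecreasing on $[p_r,p_l]$, then $\cR$ is the Dirac mass at a point $\sigma(p_l,p_r)\in[a(p_r),a(p_l)]$.
\end{proposition}

We set $\cR(p,p)=\delta_{a(p)}$ and $\sigma(p,p)=a(p)$. For $\mu\in\cD$ and $S=K*\mu$, let $\cR_x=\cR(\pa_xS(x^-),\pa_xS(x^+))$. We define the Euler step $E_h\mu$ by
$$
\int\psi\,d(E_h\mu)=\iint\psi(x+hs)\,\cR_x(ds)\,\mu(dx).
$$
The following definition is in the spirit of \cite{Br,P}.

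\begin{definition}\label{def}
A solution of the limit problem is a curve $t\mapsto\rho(t)\in\cD$, Lipschitz for $\|\cdot\|$, such that for almost every $t$,
$$\|\rho(t+h)-E_h\rho(t)\|=o(h)\qquad\text{as }h\downarrow0.$$
\end{definition}

Testing against $C^2_c$ functions shows that a solution satisfies $\pa_t\rho+\pa_x(\widehat a\rho)=0$ in the sense of distributions, where $\widehat a=\int s\,\cR_x(ds)$. Away from the atoms, $\widehat a=a(\pa_xS)$.

\subsection{Main results}

\begin{theorem}\label{exist}
For every $\rho^{ini}\in\cD$ there is a unique maximal solution $\rho$ on $[0,t^*)$ with $\rho(0)=\rho^{ini}$, and $t^*>0$. If $t^*<\infty$, then $\rho(t^*)=\lim_{t\uparrow t^*}\rho(t)$ has an atom of mass at least $m_*$. Solutions of total mass less than $m_*$ are global, and satisfy
$$\|\rho^1(t)-\rho^2(t)\|\le Ce^{Ct}\|\rho^1(0)-\rho^2(0)\|.$$
If $a$ is nondecreasing on $[-M/2,M/2]$, the solutions are exactly the continuous curves in $\cD$ which satisfy, in the sense of distributions,
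\begin{equation}\label{limit}
\pa_t\rho+\pa_x\Big(\sigma\big(\pa_xS(x^-),\pa_xS(x^+)\big)\,\rho\Big)=0,\qquad S=K*\rho .
\end{equation}
\end{theorem}

\begin{theorem}\label{convergence}
Let $f_\eps$ be solutions of \eqref{kin} such that $\rho_\eps(0)\to\rho^{ini}\in\cD$, and let $\rho$ be the solution of Theorem \ref{exist}. Then $\sup_{t\le\tau}\|\rho_\eps(t)-\rho(t)\|\to0$ for every finite $\tau\le t^*$.
\end{theorem}

Nothing is assumed on the initial distribution of velocities. For the model of \cite{JV}, $\sigma(p_l,p_r)$ is the mean of $a$ over $[p_r,p_l]$, and we recover the limit obtained there. This formula already fails for two velocities when $\Phi$ is not of the form \eqref{Phi}, see Section \ref{example}. The last result shows that heavy aggregates are a true obstruction.

\begin{theorem}\label{counter}
There exist a symmetric probability measure $\nu$ with finite support, a kernel $T=\Phi(vp)$ with $\Phi$ as in \eqref{Phi}, and numbers $m,\sigma,t_0>0$ with the following property. Along a sequence $\eps\to0$, system \eqref{kin} has two nonnegative solutions $f_\eps^\pm$ such that
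$$
\rho_\eps^\pm(t)\longrightarrow m\,\delta_{\pm\sigma t}\qquad\text{for all }t\in[0,t_0].
$$
In particular, the limit of the initial densities does not determine the limit at later times.
\end{theorem}

We do not claim that the value of $m_*$ is optimal. Whether a restriction is needed for a prescribed measure $\nu$, such as the uniform one, is left open.

\section{Uniform estimates}\label{estimates}

In the first two subsections, $f$ is a continuous, compactly supported solution of \eqref{kinw} on $[0,\tau]$.

\subsection{Interaction estimate}

\begin{lemma}\label{interaction}
Let $\Gamma(t,x,v)$ be bounded and continuous, with $[\Gamma]\le1$. For a cell starting from any $z=(x,v)$ at any time $t\le\tau$,
$$
\Big|\,\EE\int_t^\tau\big(\rho\,\Gamma-\la f\Gamma\ra\big)(s,z_s)\,ds\Big|\le C_0\,\omega_{4c\tau}(\rho(0)).
$$
\end{lemma}

\begin{proof}
By \eqref{scaling} we may take $\eps=1$. We extend the field by $p(t)=p(\tau)$ for $t>\tau$.

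\emph{Step 1: nearby cells have overlapping laws.} Choose sets $V_1,V_2$ of positive measure with $d=\inf V_2-\sup V_1>0$, and put $\ell_0=1+(2+2c)/d$. Consider the paths which jump exactly twice in $[t,t+\ell_0]$: to $v_1\in V_1$ at time $t+s_1$, then to $v_2\in V_2$ at time $t+s_2$, with $0<s_1<1<s_2<\ell_0$. Their law is at least $T_0^2e^{-T_1\ell_0}ds_1\,ds_2\,\nu(dv_1)\,\nu(dv_2)$. Their final position is
$$x+vs_1+v_1(s_2-s_1)+v_2(\ell_0-s_2).$$
As $s_2$ varies, this point sweeps an interval of length at least $2+2c$, at speed at most $2c$. Replacing $z$ by $z'=(x',v')$ with $|x-x'|\le1$ shifts the interval by at most $1+2c$. Hence the laws at time $t+\ell_0$ of the cells issued from $z$ and $z'$ are both bounded below by a measure $\mu_0$ of mass
$$\kappa_0=T_0^2e^{-T_1\ell_0}\nu(V_1)\nu(V_2)/(2c).$$

\emph{Step 2: two cells.} Let $\eta_n$ be an even mollifier supported in $[-1/n,1/n]$. Set
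$$
k(s,z,z')=\eta_n(x-x')\Big(\Gamma\big(s,\tfrac{x+x'}2,v\big)-\Gamma\big(s,\tfrac{x+x'}2,v'\big)\Big)
$$
for $s\le\tau$, and $k=0$ afterwards. For two independent cells issued from $z$ and $z'$ at time $t$, define
$$\Theta(t,z,z')=\EE\int_t^\infty k(s,z_s,z'_s)\,ds .$$
This function is antisymmetric in $(z,z')$, and $B=\sup|\Theta|$ is finite.

We have $|k|\le\eta_n(x-x')|v-v'|$, so the integral of $|k|$ between two consecutive jumps of the pair is at most $1$. Its expected integral over $[t,t+\ell_0]$ is thus at most $1+2T_1\ell_0$. By antisymmetry, $\Theta(t+\ell_0,\cdot,\cdot)$ has zero integral against $\mu_0\otimes\mu_0$. The Markov property then gives, for $|x-x'|\le1$,
$$|\Theta(t,z,z')|\le1+2T_1\ell_0+(1-\kappa_0^2)B .$$
This bound extends to all $z,z'$, by stopping the cells when their distance first reaches $1$, since $k=0$ until then. Therefore
\begin{equation}\label{C0}
B\le C_0:=(1+2T_1\ell_0)/\kappa_0^2 .
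\end{equation}

\emph{Step 3.} Since $f(s)$ is the image of $f(t)$ by the process,
$$
\int\Theta(t,z,z')f(t,z')\,dx'\nu(dv')=\EE\int_t^\tau\!\!\int k(s,z_s,z')f(s,z')\,dx'\nu(dv')\,ds .
$$
As $n\to\infty$, the right-hand side tends to the quantity to be estimated, by dominated convergence. On the left, $\Theta=0$ when $|x-x'|>2c(\tau-t)+1/n$. We conclude by \eqref{C0} and \eqref{speed}.
\end{proof}

\subsection{The adjoint equation}

The linearization of \eqref{kinw} around $f$, for a variation $\dot w$ of $w$, is
\begin{equation}\label{lin}
\pa_tg+v\pa_xg=\frac1\eps Q(p)g+\frac1\eps\,\pa_pQ(p)f\,\Big(\dot w-\int_{-\infty}^x\la g\ra\,dy\Big).
\end{equation}
For a test function $\psi(t,x,v)$, put
$$
\Gamma=\frac1\eps\,\pa_pL(p)\psi,\qquad
\cA\psi=\pa_t\psi+v\pa_x\psi+\frac1\eps L(p)\psi-\int_x^\infty\la f\Gamma\ra\,dy .
$$
Then
\begin{equation}\label{dual}
\frac d{dt}\int\la\psi g\ra\,dx=\int\la g\,\cA\psi\ra\,dx+\int\la f\Gamma\ra\,\dot w\,dx .
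\end{equation}

\begin{lemma}\label{adjoint}
There is $\kappa>0$ with the following property. Assume that
\begin{equation}\label{H}
\omega_{4c\tau}(\rho(0))\le m_*,\qquad \tau\|\pa_xw\|_\infty\le\kappa .
\end{equation}
Let $\psi^\tau\in C^1_b(\RR)$. Let $R$ and $\Gamma_0$ be bounded and continuous, with
$$\pa_xR=\rho\,\Gamma_0-\la f\Gamma_0\ra,\qquad [R]\le B,\qquad[\Gamma_0]\le B.$$
Then the solution of $\cA\psi=R$, $\psi(\tau)=\psi^\tau$, satisfies on $[0,\tau]$
$$
|\pa_x\psi|+\eps^{-1}[\psi]+|\Gamma|\le C\big(\|\pa_x\psi^\tau\|_\infty+B\big),
$$
with $C$ independent of $\eps$ and $\tau$.
\end{lemma}

\begin{proof}
Picard iteration along characteristics gives a solution such that $\psi$ and $\zeta=\pa_x\psi$ are bounded and continuous. Let $N_1=\sup|\zeta|$ and $N_2=\eps^{-1}\sup[\psi]$.

At fixed $x$, the function $\pa_t\psi+\eps^{-1}L\psi$ differs from $R-v\zeta$ by a term independent of $v$. Since $L$ contracts oscillations and $\psi^\tau$ does not depend on $v$,
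$$\osc_v\psi\le2c\,\eps\,(N_1+B)/T_0 .$$
Next, let $\Delta=\psi(v)-\psi(v')$ and $\Lambda=\la T(p,v,\cdot)\ra\ge T_0$. Then
\begin{multline*}
(\pa_t+v\pa_x)\Delta-\frac\Lambda\eps\Delta=-(v-v')\zeta(v')+R(v)-R(v')\\
-\frac1\eps\int\big(T(p,v,v'')-T(p,v',v'')\big)\big(\psi(v'')-\psi(v')\big)\,\nu(dv'').
\end{multline*}
The right-hand side is bounded by $|v-v'|(1+2cT_2/T_0)(N_1+B)$. Integrating backward from $\Delta(\tau)=0$, we obtain
\begin{equation}\label{N2}
N_2\le C_1(N_1+B).
\end{equation}
Moreover $[\Gamma]\le\theta N_2$ and $|\Gamma|\le CN_2$.

We now differentiate $\cA\psi=R$ in $x$ and use $\pa_xp=\pa_xw-\rho$:
$$
\pa_t\zeta+v\pa_x\zeta+\frac1\eps L\zeta=\rho\,(\Gamma+\Gamma_0)-\la f(\Gamma+\Gamma_0)\ra-\Gamma\,\pa_xw .
$$
We represent $\zeta$ along the path of a cell and apply Lemma \ref{interaction}. This gives
$$
N_1\le\|\pa_x\psi^\tau\|_\infty+C_0\min(m_*,M)\,(\theta N_2+B)+C\kappa N_2 .
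$$
By \eqref{N2} and the choice of $m_*$, the terms containing $N_2$ add up to at most $\frac34(N_1+B)$ when $\kappa$ is small. The lemma follows.
\end{proof}

\subsection{Stability}

\begin{proposition}\label{stab}
(i) Let $f^1,f^2$ solve \eqref{kinw} with the same $\eps$ and with fields $w^1,w^2$. Assume that both satisfy \eqref{H} for some $\tau\le1$. Then for $t\le\tau$,
$$
\|\rho^1(t)-\rho^2(t)\|\le C\Big(\|\rho^1(0)-\rho^2(0)\|+\eps+\int_0^t\sup|w^1-w^2|(s)\,ds\Big).
$$
The supremum may be restricted to points within distance $c$ of the initial supports.

(ii) For each $\ell>0$ there is $\tau(\ell)\in(0,\ell/4c]$ such that two solutions of \eqref{kin} with $\omega_\ell(\rho^i(0))\le m_*$ satisfy
$$
\|\rho^1(t)-\rho^2(t)\|\le C\big(\|\rho^1(0)-\rho^2(0)\|+\eps\big)\qquad\text{for }t\le\tau(\ell).
$$
\end{proposition}

\begin{proof}
(i) By continuity in $L^1$ at fixed $\eps$, we may assume that the data are continuous with compact support. We may also take $t=\tau$. Interpolate the data and the fields linearly, with a parameter $s\in[1,2]$, and call $f^s$ the corresponding solution. Condition \eqref{H} is convex, so it holds for $f^s$. The derivative $g=\pa_sf^s$ solves \eqref{lin} with $\dot w=w^2-w^1$.

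Given $\psi^\tau$ with $|\psi^\tau|,|\pa_x\psi^\tau|\le1$, solve $\cA\psi=0$ around $f^s$. Lemma \ref{adjoint} bounds $\pa_x\psi$, $\eps^{-1}[\psi]$ and $\Gamma$. The maximum principle then gives $|\psi|\le1+\tau M\sup|\Gamma|\le C$. In particular $\psi(0)$ is within $C\eps$ of a function of $x$ alone, bounded by $C$ in $C^1_b$. Thus
$$\Big|\int\la\psi g\ra(0)\,dx\Big|\le C\big(\|\rho^1(0)-\rho^2(0)\|+\eps\big).$$
It remains to integrate \eqref{dual} in time and in $s$.

(ii) Take $\tau(\ell)=\min(1,\ell/4c,\kappa/M)$ and apply (i) with $w^i=\widetilde K*\rho^i$. Since $|w^1-w^2|\le\|\rho^1-\rho^2\|$, Gronwall's lemma concludes.
\end{proof}

\section{Dynamics of aggregates}\label{aggregates}

This section proves Proposition \ref{riemann}. Here $w\equiv p_l$ and the total mass is less than $m_*$, so that \eqref{H} holds for every $\tau$.

\subsection{Asymptotic velocities}\label{fan}

Let $f$ solve \eqref{kinw} with $\eps=1$ and a $C^1_c$ datum of mass $m$. Then $g=\pa_tf$ solves \eqref{lin} with $\dot w=0$. Given $\varphi\in C^1([0,m])$, set
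$$
\psi^0(t,x)=\int_0^x\varphi(u(t,y))\,dy,\qquad
j(t)=\int\la\psi^0g\ra\,dx=\int\varphi(u)J\,dx .
$$
The function $R^0=\cA\psi^0=\pa_t\psi^0+v\varphi(u)$ satisfies $[R^0]\le\|\varphi\|_\infty$. Since $\pa_tu=-J$, we also have $\pa_xR^0=\rho\Gamma_0-\la f\Gamma_0\ra$ with $\Gamma_0=v\varphi'(u)$. By \eqref{dual}, $j'=\int\la gR^0\ra\,dx$.

Let $b\in C([0,\tau])$ with $|b|\le1$, and solve $\cA\psi=b(t)R^0$, $\psi(\tau)=0$. By \eqref{dual} and Lemma \ref{adjoint},
$$
\Big|\int_0^\tau b\,j'\,dt\Big|=\Big|\int\la\psi\,\pa_tf\ra(0)\,dx\Big|
=\Big|\int\big\la(v\pa_x\psi+L\psi)f\big\ra(0)\,dx\Big|\le C\|\varphi\|_{C^1}.
$$
Hence $j'\in L^1(0,\infty)$, and $j(t)$ has a limit as $t\to\infty$.

Let $X(t,\cdot):(0,m)\to\RR$ be the generalized inverse of $u(t,\cdot)$. The quantity $\int_0^m\varphi X\,dy=\int x\varphi(u)\rho\,dx$ has time derivative $j(t)$. The functions $X(t,\cdot)/t$ are nondecreasing and bounded by $c+C/t$, and we have just shown that they converge weakly. They therefore converge almost everywhere to a function $\Sigma$, and
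\begin{equation}\label{jlim}
\lim_{t\to\infty}j(t)=\int_0^m\varphi\,\Sigma\,dy .
\end{equation}

Define $\cR$ as the image of $dy/m$ by $\Sigma$. The solutions $\eps^{-1}f(t/\eps,x/\eps,v)$ converge as stated in Proposition \ref{riemann}, uniformly in time by \eqref{speed}. By Proposition \ref{stab}(i), so does any other family with $\rho_\eps(0)\to m\delta_0$. As a pointwise limit of continuous functions, $\cR$ is Borel in $(p_l,p_r)$.

\subsection{Absence of splitting}

Put $\bar p(s)=p_l-m\cR((-\infty,s])$.

\begin{lemma}\label{oleinik}
Assume that $s_0$ is not an atom of $\cR$. If $\cR((-\infty,s_0))>0$, then $a(\bar p(s_0))\le s_0$. If $\cR((s_0,\infty))>0$, then $a(\bar p(s_0))\ge s_0$.
\end{lemma}

\begin{proof}
The two statements are symmetric. Let $p_0=\bar p(s_0)$, and suppose that $\cR((-\infty,s_0))>0$ and $a(p_0)>s_0$. Let $\bar\rho(t)$ be the image of $m\cR$ by $s\mapsto ts$. We use three small parameters $\eta,\delta,t_0$, chosen in this order.

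Modify $\bar\rho(t_0)$ by moving a mass $\delta$ from $\{x<(s_0-\eta)t_0\}$ to the point $(s_0+\eta)t_0$. Let $f_\eps$ be solutions of mass $m$ whose densities at time $t_0$ converge to this measure. By Proposition \ref{stab}(i), for small $\eps$,
\begin{equation}\label{close}
\|\rho_\eps(t)-\bar\rho(t)\|\le C\delta t_0\qquad\text{for }t_0\le t\le1 .
\end{equation}
Testing with ramps of width $\eta t$, we find in the sector $|x/t-s_0|\le\eta$ that
$$|p_\eps-p_0|\le m\cR([s_0-2\eta,s_0+2\eta])+C\delta/\eta .$$
By \eqref{corr}, we can thus fix $\eta$ and $\delta$, independently of $t_0$, so that $v+L(p_\eps)\chi_{p_0}\ge x/t$ in this sector.

Let $\beta$ be smooth and nondecreasing, equal to $0$ left of $s_0-\eta$ and to $1$ right of $s_0+\eta$. Applying $\pa_t+v\pa_x+\eps^{-1}L(p_\eps)$ to $\beta(x/t)+\eps t^{-1}\beta'(x/t)\chi_{p_0}(v)$ gives
$$t^{-1}\beta'(x/t)\big(v+L(p_\eps)\chi_{p_0}-x/t\big)+O(\eps)\ge-O(\eps).$$
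Hence $\liminf\int\beta\,d\rho_\eps(1)\ge\int\beta\,d\bar\rho(1)+\delta$. With \eqref{close} we get $\delta\le C\|\beta\|_{C^1}\delta t_0$, which is absurd for small $t_0$.
\end{proof}

Assume now that $a$ is nondecreasing on $[p_r,p_l]$. If $\cR$ were not a Dirac mass, Lemma \ref{oleinik} would give $a(\bar p(s))=s$ for two different values of $s$. This is impossible because $a\circ\bar p$ is nonincreasing. So $\cR=\delta_\sigma$. Letting $s_0\to\sigma^\pm$ in the lemma gives $a(p_r)\le\sigma\le a(p_l)$, which completes the proof of Proposition \ref{riemann}.

\subsection{An example}\label{example}

Take $\nu=\frac12(\delta_{-c}+\delta_c)$ and $T=\Phi(vp)$, with $\Phi$ positive and nonincreasing. Put $\Lambda(p)=\Phi(cp)+\Phi(-cp)$. Then $a=c(\Phi(-cp)-\Phi(cp))/\Lambda$ is nondecreasing, and the solution of Section \ref{fan} satisfies
$$\pa_tJ+c^2\pa_x\rho=\tfrac12\Lambda(p)\big(a(p)\rho-J\big).$$
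We integrate in $x$ and use \eqref{jlim} with $\varphi(y)=\Lambda(p_l-y)$. Since $\int J\,dx$ stays bounded, we obtain
$$
\sigma(p_l,p_r)=\int_{p_r}^{p_l}a\,\Lambda\,dp\ \Big/\int_{p_r}^{p_l}\Lambda\,dp .
$$
Under \eqref{Phi}, $\Lambda$ is constant and this is the law of \cite{JV}. If $a$ and $\Lambda$ are both strictly monotone on $[p_r,p_l]$, then $\sigma$ differs from the mean of $a$.

\section{Convergence for the kinetic model}\label{conv}

Let $\eta_\eps$ be a mollifier supported in $[-\eps,\eps]$. We denote by $U_\eps(t)\mu$ the density at time $t$ of the solution of \eqref{kin} with datum $\eta_\eps*\mu$, independent of $v$. Note that $\omega_\ell(\eta_\eps*\mu)\le\omega_\ell(\mu)$.

\begin{lemma}\label{consist}
For $\mu\in\cD$, we have $\limsup_{\eps\to0}\|U_\eps(h)\mu-E_h\mu\|=o(h)$ as $h\downarrow0$.
\end{lemma}

\begin{proof}
It suffices to consider sequences $h=h_n\to0$ and $\eps=\eps_n$ with $\eps/h\to0$. For $x\in\RR$, start a cell with law $\eta_\eps(\cdot-x)\otimes\nu$, and let $\pi_{n,x}$ be the law of $(x_h-x)/h$. With $W_1$ the Wasserstein distance,
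$$\|U_\eps(h)\mu-E_h\mu\|\le h\int W_1(\pi_{n,x},\cR_x)\,\mu(dx).$$
These laws have uniformly bounded supports. By dominated convergence, we only have to show that $\pi_{n,x}\to\cR_x$ for each $x$. Let $S=K*\mu$.

\emph{Case 1: $x$ is not an atom.} Put $p_0=\pa_xS(x)$. Along the path of the cell, for $t\le h$, the value of $u$ lies between the masses $\mu((-\infty,x\pm2(ch+\eps)])$, and $w$ tends to $\widetilde K*\mu(x)$. Hence $|p-p_0|\le\delta_n$ with $\delta_n\to0$. Let
$$N_t=x_t-x-a(p_0)t+\eps\chi_{p_0}(v_t).$$
We have $|N_t|\le Ch$. Dynkin's formula and \eqref{corr} give $\frac d{dt}\EE N_t^2\le C(\delta_nh+\eps)$. Thus $\EE N_h^2=o(h^2)$, that is $\pi_{n,x}\to\delta_{a(p_0)}$.

\emph{Case 2: $x$ is an atom of mass $m$.} We rescale by \eqref{scaling} around $x$, and call $y$ the new variable. We get solutions $f_n$ of \eqref{kinw} with parameter $\eps/h\to0$ and fields $w_n$ converging locally uniformly to the constant $\widetilde K*\mu(x)$. Condition \eqref{H} holds with $\tau=1$ for large $n$.

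Delete from $\mu$ the mass located in $0<|x'-x|\le(2c+3)h$, which tends to $0$. Let $\widehat f_n$ be the solution of \eqref{kinw} with the corresponding datum and the same $w_n$. By Proposition \ref{stab}(i), $\|\rho_n(1)-\widehat\rho_n(1)\|\to0$.

In $\widehat f_n$, for $t\le1$ and large $n$, the cells issued from the atom stay in $|y|\le c+1$ and the others stay in $|y|\ge c+2$. The first group thus solves \eqref{kinw} by itself, with the field $w_n-\mu((-\infty,x-(2c+3)h))$. This field tends to $\pa_xS(x^-)$ locally uniformly. By Propositions \ref{stab}(i) and \ref{riemann}, the density of this group at time $1$ tends to $m\cR_x$. Finally, in $|y|<c+2$ the measure $\rho_n(1)$ equals $m\pi_{n,x}$ up to a vanishing mass. Hence $\pi_{n,x}\to\cR_x$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{exist} and \ref{convergence}]
\emph{Existence.} By \eqref{speed}, tightness and Ascoli's theorem, $U_\eps(t)\rho^{ini}$ converges along a sequence to a Lipschitz curve $\rho(t)$, $t\ge0$. Let $t^*>0$ be its first exit time from the open set $\cD$. If $t^*$ is finite, $\rho(t^*)$ has an atom of mass at least $m_*$.

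For $t<t^*$, we compare the kinetic solution after time $t$ with $U_\eps(\cdot)\rho(t)$. Proposition \ref{stab}(ii) shows that $U_\eps(h)\rho(t)\to\rho(t+h)$ along the sequence, for small $h$. By Lemma \ref{consist}, $\rho$ is a solution on $[0,t^*)$.

\emph{Convergence and uniqueness.} Let now $\rho$ be any solution on a compact interval $[0,\tau]$. Its range is compact in $\cD$, so there is $\ell>0$ with $\omega_{2\ell}(\rho(t))<m_*$ for all $t$. Fix $t_1\le\min(\tau,\tau(\ell))$ and set
$$
e(s)=\limsup_{\eps\to0}\|U_\eps(t_1-s)\rho(s)-\rho(t_1)\|,\qquad0\le s\le t_1 .
$$
For $s+h\le t_1$, \eqref{speed} gives $\omega_\ell(U_\eps(h)\rho(s))\le m_*$. Proposition \ref{stab}(ii) then yields
$$
|e(s+h)-e(s)|\le C\limsup_{\eps\to0}\|U_\eps(h)\rho(s)-\rho(s+h)\| .
$$
The right-hand side is at most $Ch$. By Lemma \ref{consist} and Definition \ref{def}, it is $o(h)$ for almost every $s$. Hence $e(0)=e(t_1)=0$.

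Using Proposition \ref{stab}(ii) once more, any family of solutions of \eqref{kin} with $\rho_\eps(0)\to\rho(0)$ satisfies $\rho_\eps(t_1)\to\rho(t_1)$. After finitely many such steps, this holds on all of $[0,\tau]$. This proves uniqueness and maximality. By \eqref{speed}, the convergence is uniform in time and extends to $t^*$ when it is finite. If the masses are less than $m_*$, we may take $\ell=1$ at all times, and iterating Proposition \ref{stab}(ii) gives the stability estimate.

\emph{Equation \eqref{limit}.} Let $a$ be nondecreasing. Every $\cR_x$ is then a Dirac mass, so solutions satisfy \eqref{limit}. Conversely, we use the superposition principle \cite[Theorem 8.2.1]{AGS}: a nonnegative, narrowly continuous solution of $\pa_t\rho+\pa_x(b\rho)=0$, with $b$ bounded and Borel, is the time marginal of a measure on absolutely continuous curves such that $\dot x_t=b(t,x_t)$ for almost every $t$. Such a solution is Lipschitz in time. By Fubini's theorem, for almost every $t$, almost every curve satisfies $x_{t+h}=x_t+hb(t,x_t)+o(h)$. Dominated convergence gives the condition of Definition \ref{def}.
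\end{proof}

\section{Self-propelled aggregates}\label{self}

We prove Theorem \ref{counter} by a shooting method for travelling waves. The idea is that slow cells with long runs are left behind by a moving aggregate. This widens a region of low density at its back, where many cells tumble and turn forward.

\subsection{The model and the profile equation}

Let $k$ be a large integer. The velocities $\pm1$ receive the weight $\frac14$ each. The velocities $\pm v_j$, $1\le j\le k$, receive the weight $\nu_j=k^{j-1}\nu_1$ each, where $\sum_j\nu_j=\frac14$. Thus $\nu_k\ge\frac18$. We set
$$
\sigma=\frac{\nu_1}k,\qquad r=\frac\sigma{16},\qquad A_0=\frac{2k}\sigma,\qquad
p_j=k^{j-2}A_0\ \ (1\le j\le k+1),\qquad v_j=\frac1{p_j}.
$$
Then $v_j\le\sigma/2$ and $p_{j+1}=\nu_jA_0/(k\sigma)$. We take $\Phi$ as in \eqref{Phi}, with $\Phi=1$ on $[-\frac12,\frac12]$ and $\Phi=r$ on $[1,\infty)$. In this subsection and the next, $C$ denotes absolute constants.

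Let $n_v(y)$ be the density of cells of velocity $v$, as a function of $y=(\sigma t-x)/\eps$, and let $\nu_v$ be the weight of $v$. The front of the wave is at $y=-\infty$. For $\eps=0$ the profile solves
\begin{equation}\label{ode}
(\sigma-v)n_v'=\nu_vI-\Phi(vp)n_v,\qquad I=\sum_v\Phi(vp)n_v,\qquad p'=\rho=\sum_vn_v .
\end{equation}
We need a solution with $p(+\infty)=-p(-\infty)$. The flux $\sum(\sigma-v)n_v$ is conserved, and we take it to be zero. With $g_v=(\sigma-v)n_v$ for $v\ne1$, this reads
$$G:=\sum_{v\ne1}g_v=(1-\sigma)n_1 .$$
Given $p$, the $g_v$ solve a cooperative linear system with bounded coefficients. So solutions are global in increasing $y$ and remain positive. Moreover $G'=\Phi(p)n_1-I/4$.

We have $G\le\rho\le3G/\sigma$ and $I\le2\rho$. If $p\le\frac12$, then $I\ge n_1\ge G$. If $p\ge\frac12$, then $\Phi(vp)/(\sigma-v)\ge\frac1{24}$ for all $v\ne1$. Hence
\begin{equation}\label{basic}
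I\ge\frac G{24},\qquad-\frac I4\le G'\le3G,\qquad-\frac12\le\frac{dG}{dp}\le3 .
\end{equation}
When $p(y)\ge1$ we have $G'\le2rG-I/4$, so that
\begin{equation}\label{tail}
G'\le-\frac I8\le-\frac G{192},\qquad
\int_y^\infty\rho\le\frac1r\int_y^\infty I\le\frac{128}\sigma G(y).
\end{equation}

For $p\le-p_k$ the rates are constant: $\Phi_v=r$ if $v<0$, and $\Phi_v=2-r$ if $v>0$. The function
$$\gamma\longmapsto\sum_v\frac{\nu_v(\sigma-v)}{\Phi_v+\gamma(\sigma-v)}$$
is positive at $\gamma=\frac12$, and tends to $-\infty$ as $\gamma\uparrow(2-r)/(1-\sigma)$. It therefore vanishes at some $\gamma\in(\frac12,3)$. This gives the positive solution with zero flux
\begin{equation}\label{front}
n_v=\frac{\nu_vI}{\Phi_v+\gamma(\sigma-v)},\qquad I=I(0)e^{\gamma y},\qquad y\le0 .
\end{equation}
We normalize it by $p(0)=-p_{k+1}$ and $G(0)=A\ge A_0$, and continue it by \eqref{ode}. Put
$$q(A)=-p(-\infty)=p_{k+1}+\rho(0)/\gamma,\qquad P(A)=p(+\infty).$$
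For $v<0$, \eqref{front} gives $g_v(0)\ge\nu_vI(0)/4\ge\nu_vA/4$. In particular $I(0)\le16A$ and $\rho(0)\ge n_{-v_k}(0)\ge A/(48\sigma)$, whence
\begin{equation}\label{q}
\frac A{144\,\sigma}\le q(A)-p_{k+1}\le\frac{6A}\sigma .
\end{equation}

\subsection{Shooting}

\begin{lemma}\label{shoot}
If $k$ is large, $P$ is finite and continuous on $[A_0,\infty)$, $P(A_0)\le q(A_0)/2$, and $P(A)>q(A)$ for large $A$.
\end{lemma}

\begin{proof}
\emph{Step 1: the front.} As long as $v<0$ and $vp\ge1$, we have $g_v'\ge\nu_vG-g_v/16$. Thus $g_{-1}$ increases and $G\ge A/16$ while $p\le-1$. It follows that $g_{-v_j}\ge\nu_jA/4$, and so $\rho\ge\nu_jA/(6\sigma)$, while $y\ge0$ and $p\le-p_j$. Each interval $[-p_{j+1},-p_j]$ is therefore crossed within a length $6/k$. So $p$ reaches $-p_1$ at some $y_1\le6$, with $G\le e^{18}A$ on $[0,y_1]$.

By \eqref{basic}, $G$ then stays between $A/16-1>0$ and $CA$ until $p$ reaches $1$, after which \eqref{tail} applies. The exponential decay in \eqref{tail} shows that $P$ is finite and continuous.

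We bound $\int I$ by \eqref{front} for $y\le0$, by $I\le4(3G-G')$ on $[0,y_1]$, by $I\le2p'$ until $p=1$, and by \eqref{tail} afterwards. Since $g_v'\le\nu_vI$, we obtain
\begin{equation}\label{global}
G\le CA,\qquad\int_\RR I\le CA,\qquad g_v\le C\nu_vA .
\end{equation}

\emph{Step 2: $A=A_0$.} Let $\eta=1/(128\cdot288)$. Suppose that $p$ reaches $p_{k+1}/2$ at a point where $G>\eta A$. Then $G>\eta A$ on all the layers
$$Y_j=\{y:\ p_j/2\le p(y)\le p_{j+1}/2\},\qquad1\le j\le k .$$
Put $N_j=\int_{Y_j}I$. By \eqref{global}, there is $j\in\{3,\dots,k\}$ with $N_{j-1}+N_j\le CA/k$. As $I\ge\eta A/24$ on $Y_j$, we get $|Y_j|\le C/k$.

The layer $Y_{j-1}$ carries a mass at least $p_j/4\ge kA/4$, and $\rho\le CA/\sigma$. Hence $|Y_{j-1}|\ge k\sigma/C$. On $Y_{j-1}$ we have $v_jp\le\frac12$, so that $g_{v_j}'\le\nu_jI-g_{v_j}/\sigma$. Consequently, on $Y_j$,
$$g_{v_j}\le C\nu_jAe^{-k/C}+\nu_j(N_{j-1}+N_j)\le C\nu_jA/k .$$
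By \eqref{global}, we also have $\sum_{i<j}g_{v_i}\le C\nu_jA/k$ and $n_1\le CA\le Cp_{j+1}$. On $Y_j$, the velocities $1,v_1,\dots,v_j$ thus have a total density at most $Cp_{j+1}$. All the other velocities satisfy $vp\le\frac12$ there, so their total density is at most $I$. Therefore
$$
\frac{p_{j+1}-p_j}2=\int_{Y_j}\rho\le N_j+Cp_{j+1}|Y_j|\le\frac{Cp_{j+1}}k ,
$$
which is false for large $k$.

So either $p$ never reaches $p_{k+1}/2$, or $G\le\eta A$ when it does. In both cases, \eqref{tail} and \eqref{q} give
$$P\le p_{k+1}/2+A/(288\sigma)\le q/2 .$$

\emph{Step 3: large $A$.} By \eqref{basic}, $p$ reaches $p_k$ at a point $y_2$ where $G\ge A-p_{k+1}$, and $\int_{y_2}^\infty I\ge4G(y_2)$. For $y\ge y_2$ we have $g_{v_k}'=\nu_kI-rn_{v_k}$, and $g_{v_k}$ tends to $0$. Hence
$$
P\ge\int_{y_2}^\infty n_{v_k}\ge\frac{4\nu_kG(y_2)}r\ge\frac{8(A-p_{k+1})}\sigma .
$$
By \eqref{q}, this exceeds $q(A)$ for large $A$.
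\end{proof}

\subsection{Proof of Theorem \ref{counter}}

We now fix $k$, and constants may depend on it. By Lemma \ref{shoot} there is an interval $[A_1,A_2]$ on which $P\ge q/2\ge kp_k/2$, with $P(A_1)<q(A_1)$ and $P(A_2)>q(A_2)$. By compactness there is $Y>0$ such that $p(Y)>3p_k$ for all $A\in[A_1,A_2]$.

For such $A$ and small $\eps\ge0$, we define a profile as follows. For $y\le0$ we keep \eqref{front}. On $[0,Y]$ we solve the equations \eqref{ode} for the $n_v$, but with $p=(\alpha-\beta)/2$, where
$$
\alpha'=\rho-\eps\alpha,\qquad\beta'=\eps\beta-\rho,\qquad
\alpha(0)=\frac{\rho(0)}{\gamma+\eps},\qquad\beta(0)=\alpha(0)+2p_{k+1}.
$$
For small $\eps$ we still have $p(Y)>2p_k$. For $y\ge Y$ we continue the $n_v$ with the constant rates corresponding to $p\ge p_k$, so that they decay exponentially by \eqref{tail}. The function
$$F(A,\eps)=\int_Y^\infty e^{-\eps(y-Y)}\rho(y)\,dy-\beta(Y)$$
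is continuous, and $F(A,0)=P(A)-q(A)$. Hence, for each small $\eps>0$, $F(\cdot,\eps)$ has a zero $A_\eps\in[A_1,A_2]$. For this value, the extensions of $\alpha$ and $\beta$ to $\RR$ by their differential equations are
$$
\alpha(y)=\int_{-\infty}^ye^{-\eps(y-y')}\rho(y')\,dy',\qquad
\beta(y)=\int_y^\infty e^{-\eps(y'-y)}\rho(y')\,dy'.
$$
This means that $p=(\alpha-\beta)/2$ is exactly the gradient $\pa_xS$ produced by
$$\widetilde f_\eps(t,x,v)=\frac1{\eps\nu_v}\,n_v\Big(\frac{\sigma t-x}\eps\Big).$$

Since $p'=\rho-\eps(\alpha+\beta)/2\ge-C\eps$, there is $c_0>0$ such that $p\le-p_k$ on $[-c_0/\eps,0]$ and $p\ge p_k$ on $[Y,c_0/\eps]$. The constant rates that we used are therefore the true ones for $|y|\le c_0/\eps$. By the exponential decay of the profile, $\widetilde f_\eps$ solves \eqref{kin} up to a remainder of $L^1$ norm at most $Ce^{-c_1/\eps}$, with $c_1>0$.

Let $f^+_\eps$ be the exact solution with datum $\widetilde f_\eps(0)$. On bounded sets of $L^1$, the right-hand side of \eqref{kin} is Lipschitz with a constant $C_2/\eps$. Gronwall's lemma gives
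$$\|f^+_\eps(t)-\widetilde f_\eps(t)\|_{L^1}\le Ce^{(C_2t-c_1)/\eps}\longrightarrow0\qquad\text{for }t\le t_0:=\frac{c_1}{2C_2}.$$
Along a sequence, $A_\eps$ converges and $\int\rho\,dy$ tends to some $m>0$. The profiles decay uniformly, so $\rho^+_\eps(t)\to m\delta_{\sigma t}$ on $[0,t_0]$. Finally, $f_\eps^-(t,x,v)=f_\eps^+(t,-x,-v)$ also solves \eqref{kin}, and $\rho^-_\eps(t)\to m\delta_{-\sigma t}$. \qed

\begin{thebibliography}{99}

\bibitem{AGS} L. Ambrosio, N. Gigli, G. Savar\'e, {\it Gradient Flows in Metric Spaces and in the Space of Probability Measures}, 2nd ed., Birkh\"auser, 2008.

\bibitem{B1} S. Bianchini, {\it Hyperbolic limit of the Jin--Xin relaxation model}, Comm. Pure Appl. Math. {\bf 59} (2006), 688--753.

\bibitem{B2} S. Bianchini, {\it Glimm interaction functional for BGK schemes}, preprint, SISSA.

\bibitem{BB} S. Bianchini, A. Bressan, {\it Vanishing viscosity solutions of nonlinear hyperbolic systems}, Ann. of Math. {\bf 161} (2005), 223--342.

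\bibitem{BJ} F. Bouchut, F. James, {\it One-dimensional transport equations with discontinuous coefficients}, Nonlinear Anal. {\bf 32} (1998), 891--933.

\bibitem{Br} A. Bressan, {\it Hyperbolic Systems of Conservation Laws. The One-Dimensional Cauchy Problem}, Oxford University Press, 2000.

\bibitem{C} V. Calvez, {\it Chemotactic waves of bacteria at the mesoscale}, J. Eur. Math. Soc. {\bf 22} (2020), 593--668.

\bibitem{DLM} G. Dal Maso, P.G. LeFloch, F. Murat, {\it Definition and weak stability of nonconservative products}, J. Math. Pures Appl. {\bf 74} (1995), 483--548.

\bibitem{DS} Y. Dolak, C. Schmeiser, {\it Kinetic models for chemotaxis: hydrodynamic limits and spatio-temporal mechanisms}, J. Math. Biol. {\bf 51} (2005), 595--615.

\bibitem{FLTV} B. Fabr\`eges, F. Lagouti\`ere, S. Tran Tien, N. Vauchelet, {\it Relaxation limit of the aggregation equation with pointy potential}, arXiv:2105.13820.

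\bibitem{JV} F. James, N. Vauchelet, {\it Chemotaxis: from kinetic equations to aggregate dynamics}, NoDEA {\bf 20} (2013), 101--127; arXiv:1107.0786.

\bibitem{JV2} F. James, N. Vauchelet, {\it Numerical methods for one-dimensional aggregation equations}, SIAM J. Numer. Anal. {\bf 53} (2015), 895--916.

\bibitem{ODA} H.G. Othmer, S.R. Dunbar, W. Alt, {\it Models of dispersal in biological systems}, J. Math. Biol. {\bf 26} (1988), 263--298.

\bibitem{P} B. Piccoli, {\it Measure differential equations}, Arch. Ration. Mech. Anal. {\bf 233} (2019), 1289--1317.

\end{thebibliography}
\end{document}
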